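\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathptmx}

\title[Functions singular along a complete intersection]{The Milnor fibre of a function singular\\ along a complete intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tH}{\widetilde{H}}
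\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\begin{abstract}
We study holomorphic functions whose critical locus is an isolated complete intersection singularity $\Sigma$ of dimension at least $3$, with constant transversal Milnor number $\mu$. For $\mu=1$, we prove that every such function is a generic hyperplane section of another one, which answers a question of L\^e and Massey. For arbitrary $\mu$, we prove that the reduced cohomology of the Milnor fibre lies in two degrees, and that the top Betti number is the sum of $\mu\cdot\mu(\Sigma)$ and the $\varepsilon$-multiplicity of the Jacobian ideal.
\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Milnor \cite{Mi68}, the Milnor fibre of an isolated critical point has reduced cohomology in a single degree, and its rank is the multiplicity of the Jacobian ideal. For a critical locus of positive dimension, one has the connectivity bound of Kato and Matsumoto \cite{KM75}, but the groups which it allows are hard to determine. We consider a germ $f\colon(\bC^n,0)\to(\bC,0)$ with Jacobian ideal $J$, reduced critical locus $\Sigma$ and Milnor fibre $X_f$, under the following condition.
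\begin{itemize}
\item[$(*)$]
$\Sigma$ is an isolated complete intersection singularity (icis) of dimension $s\ge3$, and the transversal Milnor number of $f$ is a constant $\mu$ along $\Sigma\setminus\{0\}$.
\end{itemize}

L\^e and Massey \cite{LM11} proved that under $(*)$, the reduced cohomology of $X_f$ vanishes outside the three degrees $n-s-1$, $n-2$ and $n-1$. They also showed that the group in degree $n-2$ vanishes if $f$ is a generic hyperplane section of a function satisfying $(*)$. For $\mu=1$, this vanishing had been asserted for every $f$ by Shubladze \cite{Sh10}, using deformations. This led them to the following question.

\begin{question}[{\cite[Section 5]{LM11}}]\label{qst:LM}
Is every function satisfying $(*)$ with $\mu=1$ a generic hyperplane section of a function satisfying the same hypotheses?
\end{question}

The answer is affirmative, and almost all hyperplanes work at once.

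\begin{theorem}\label{thm:extend}
Let $f$ satisfy $(*)$ with $\mu=1$. Then there exists a germ $\tilde f$ on $\bC^n\times\bC$ satisfying $(*)$ with $\mu=1$ whose restriction to $\bC^n\times\{0\}$ is $f$, and whose restriction to every hyperplane through the origin not containing $\{0\}\times\bC$ is right equivalent to $f$.
\end{theorem}

We do not know whether such an extension exists for arbitrary $\mu$. Nevertheless, we can prove the vanishing at which Question \ref{qst:LM} is aimed for all $\mu$, and compute the remaining Betti number. Let $(R,\fm)$ be the local ring of $\bC^n$ at the origin. The \textit{$\varepsilon$-multiplicity} of Ulrich and Validashti \cite{UV11} is
\begin{align*}
\varepsilon(J):=\limsup_{k\to\infty}\frac{n!}{k^n}\,\ell\bigl(H^0_\fm(R/J^k)\bigr),
\end{align*}
where $\ell$ is the length. It is the usual multiplicity when $J$ is $\fm$-primary. We write $\mu(\Sigma)$ for the Milnor number of the icis $\Sigma$.

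\begin{theorem}\label{thm:main}
Let $f$ satisfy $(*)$. Then $\tH^k(X_f;\bZ)=0$ unless $k=n-s-1$ or $k=n-1$. One has $\tH^{n-s-1}(X_f;\bZ)\simeq\bZ^\mu$ and
\begin{align*}
b_{n-1}(X_f)=\mu\cdot\mu(\Sigma)+\varepsilon(J).
\end{align*}
\end{theorem}

The new assertions are the vanishing in degree $n-2$ and the formula for $b_{n-1}$. We do not determine the torsion in degree $n-1$. For transversal type $A_1$ along an icis, with degenerations of the transversal type allowed, the Milnor fibre was studied by Siersma \cite{Si87} for $s=1$, by Zaharia \cite{Z94} and N\'emethi \cite{N99} for $s=2$, and by Fern\'andez de Bobadilla and Marco-Buzun\'ariz \cite{FM13} for $s=3$. These works, like \cite{Sh10}, deform $f$ together with $\Sigma$. General bounds in the lowest degree were given by Maxim, P\u{a}unescu and Tib\u{a}r \cite{MPT20}. Theorem \ref{thm:main} imposes no condition on the transversal singularity, whose analytic type may vary along $\Sigma$.

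Theorem \ref{thm:extend} is proved by perturbing the equations of $\Sigma$ in a high order and applying finite determinacy. Theorem \ref{thm:main} uses no deformation. Saito's microlocal $V$-filtration \cite{S94} defines ideals $V^\beta L$ in the polynomial ring $L=R[z]$, whose graded pieces are the steps of the Hodge filtration on the vanishing cycles. Outside the origin these pieces are extensions of trivial bundles on $\Sigma$, so their second local cohomology vanishes. We approximate the $V^\beta L$ by ideals with Cohen--Macaulay quotients and deduce that $H^1_\fm(L/V^\beta L)=0$. Both assertions follow from this one vanishing. The use of cofinal systems of thickenings goes back to Grothendieck's local Lefschetz theory \cite{SGA2}; a vanishing is transferred between an auxiliary filtration and an adic one in a similar way in \cite[Section 3.3]{K15}.

We also obtain a refinement of the Kato--Matsumoto bound.

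\begin{corollary}\label{cor:KM}
Suppose that $\Sigma$ is a complete intersection of dimension $s$. Let $Z\subset\Sigma$ be a non-empty closed analytic germ of dimension $w\le s-3$ such that $\Sigma\setminus Z$ is non-singular and $f$ has constant transversal Milnor number $\mu$ along it. Then for $k<n-w-1$, the group $\tH^k(X_f;\bC)$ is $\bC^\mu$ if $k=n-s-1$ and zero otherwise.
\end{corollary}

Section \ref{sec:vanishing} collects the facts on vanishing cycles which we use. We prove Theorem \ref{thm:extend} in Section \ref{sec:extend}. The vanishing in Theorem \ref{thm:main} is established in Section \ref{sec:local} and the formula in Section \ref{sec:betti}. Corollary \ref{cor:KM} is deduced in Section \ref{sec:nonisolated}. The appendix treats the extension of Hodge bundles.

All analytic spaces are small representatives of germs at the origin.

\section{Vanishing cycles}\label{sec:vanishing}
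We write $f_i=\partial f/\partial x_i$, so that $J=(f_1,\ldots,f_n)$. Let $I$ be the radical of $J$, and set $S=R/I$, $c=n-s$ and $U=\Sigma\setminus\{0\}$. Under $(*)$, the ring $S$ is a normal Cohen--Macaulay domain, and the \textit{normal module} $N=\operatorname{Hom}_S(I/I^2,S)$ is free of rank $c$.

\subsection{The perverse sheaf}
We refer to \cite{D04} for perverse sheaves. Let $P$ be the perverse sheaf of vanishing cycles of $f$ with integer coefficients. It is supported on $\Sigma$, and $H^j(P)_0=\tH^{n-1+j}(X_f;\bZ)$. Its complexification $P_\bC$ is self-dual. As in \cite[Section 3]{LM11}, the constancy of the transversal Milnor number along a non-singular open part of $\Sigma$ means that $P$ is there a local system of rank $\mu$ placed in degree $-s$.

\begin{lemma}[\cite{LM11}]\label{lem:LM}
Suppose $(*)$. Then $\tH^k(X_f;\bZ)=0$ unless $k=c-1$, $n-2$ or $n-1$, and $\tH^{n-2}(X_f;\bZ)$ is torsion-free. Moreover, there is a morphism $\bZ_\Sigma^\mu[s]\to P$ which is an isomorphism on $U$ and on $H^{-s}$ at the origin.
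\end{lemma}

\begin{proof}
The link $K$ of $\Sigma$ is $(s-2)$-connected \cite{H71}. In particular it is simply connected, so $P|_U\simeq\bZ_U^\mu[s]$. By the cosupport condition, the restriction $H^j(P)_0\to H^{j+s}(K;\bZ)^\mu$ is bijective for $j\le-2$ and injective for $j=-1$. Finally, $H^{s-1}(K;\bZ)$ is torsion-free because $H_{s-2}(K;\bZ)=0$.
\end{proof}

\subsection{The microlocal $V$-filtration}
Let $\cD$ be the ring of differential operators on $R$. The modules $B=R[\partial_t]\subset\tB=R[\partial_t,\partial_t^{-1}]$ carry the actions
\begin{align*}
\partial_i\cdot(g\partial_t^j)=\frac{\partial g}{\partial x_i}\partial_t^j-f_ig\partial_t^{j+1},\qquad t\cdot(g\partial_t^j)=fg\partial_t^j-jg\partial_t^{j-1}.
\end{align*}
We set $F_pB=\bigoplus_{0\le j\le p}R\partial_t^j$ and $z=\partial_t^{-1}$. Let $V^\beta B$ be the decreasing filtration of Kashiwara and Malgrange, normalised so that $\partial_tt-\beta$ is nilpotent on $\Gr_V^\beta B$. It is indexed by a discrete subset of $\bQ$, and $R\subset V^{>0}B$. Set
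\begin{align*}
M:=\bigoplus_{0\le\gamma<1}M^\gamma,\qquad M^\gamma:=\Gr_V^\gamma B,
\end{align*}
with the induced filtration $F$. These modules are stalks of sheaves near the origin, which we denote by the same letters. We use the following results.

\begin{enumerate}
\item[(V1)]
$M$ is a regular holonomic $\cD$-module whose de Rham complex is $P_\bC$. It has a finite filtration $W$ by $\cD$-submodules such that each graded piece, with the filtration induced by $F$ and up to a shift of its index, underlies a polarisable pure Hodge module \cite[Sections 3.4, 5.1, 5.2, Th\'eor\`eme 5.4.3]{S88}.
\item[(V2)]
$F$ is a good filtration on each $\Gr_V^\beta B$, and $tF_pV^\beta B=F_pV^{\beta+1}B$ for $\beta>0$ \cite[3.2.1, Th\'eor\`eme 5.4.3]{S88}.
\item[(V3)]
$\tB$ has a decreasing filtration $V^\beta\tB$ by $\cD$-submodules such that $V^\beta\tB=V^\beta B\oplus zR[z]$ for $\beta\le1$ and $zV^\beta\tB=V^{\beta+1}\tB$ for all $\beta$. It is preserved by $\partial_tt$, and $\partial_tt-\beta$ is nilpotent on $\Gr_V^\beta\tB$ \cite[Section 2]{S94}.
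\end{enumerate}

\begin{definition}
We set $L:=R[z]\subset\tB$, $V^\beta L:=L\cap V^\beta\tB$ and $L_\beta:=L/V^\beta L$. For an integer $k\ge0$, we write $\fa_k$ for the image of $V^kL$ in $R=L/zL$.
\end{definition}

Each $V^\beta L$ is an ideal of $L$, and $V^0L=L$. By (V3), multiplication by $z^p$ induces an isomorphism $M^\gamma\simeq\Gr_V^{\gamma+p}\tB$ for $0\le\gamma<1$ and $p\ge0$, which restricts to
\begin{align}\label{eqn:graded}
F_pM^\gamma\simeq\Gr_V^{\gamma+p}L.
\end{align}
Hence $L_\beta$ is a finitely generated $R$-module, killed by a power of $I$ and by a power of $z$. The operator $D_i:=z\partial_i$ acts on $L$ as $z\,\partial/\partial x_i-f_i$ and maps $V^\beta L$ into $V^{\beta+1}L$.

The next lemma is a standard consequence of (V2). For the relation between the ideals $\fa_k$ and $J$, compare \cite{SY23}.

\begin{lemma}\label{lem:stable}
There exists $k_0$ such that $V^{k+1}L=zV^kL+\sum_iD_iV^kL$ for all integers $k\ge k_0$. In particular, $\fa_{k+1}=J\fa_k$ for $k\ge k_0$. Moreover, $J^k\subset\fa_k$ for all $k\ge0$.
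\end{lemma}

\begin{proof}
Set $E_p=F_pV^1B$. Applying (V2) to the finitely many non-zero $\Gr_V^\beta B$ with $1\le\beta<2$, we obtain
\begin{align*}
E_{p+1}=E_p+\sum_i\partial_iE_p+tE_{p+1}
\end{align*}
for large $p$. Now $E_{p+1}$ is a finitely generated module over the local ring $R[t]/(t-f)^{p+2}$, and $E_p+\sum_i\partial_iE_p$ is a submodule. By Nakayama's lemma, the term $tE_{p+1}$ can be omitted. Since $V^{p+1}L=z^pE_p\oplus z^{p+1}L$ by (V3), the first assertion follows. The others hold because $D_i$ acts as $-f_i$ modulo $z$.
\end{proof}

\section{Extension by one variable}\label{sec:extend}
This section proves Theorem \ref{thm:extend}. We first put $f$ in a normal form.

\begin{lemma}\label{lem:squares}
If $f$ satisfies $(*)$ with $\mu=1$, then $f=g_1^2+\cdots+g_c^2$ for suitable generators $g_1,\ldots,g_c$ of $I$.
\end{lemma}

\begin{proof}
The function $f$ vanishes to order $2$ along $\Sigma$, and $R/I^2$ is Cohen--Macaulay. Thus $f\in I^2$, and $f=\sum_{ij}h_{ij}g_ig_j$ for generators $g_i$ of $I$ and a symmetric matrix $(h_{ij})$ over $R$. Since $\mu=1$, the determinant of this matrix has no zeros on $U$. It is therefore a unit, because $s\ge2$. An invertible symmetric matrix over $R$ is congruent to the identity matrix.
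\end{proof}

We treat more generally a function $f=\Phi\circ g$ satisfying $(*)$, where the components of $g=(g_1,\ldots,g_c)$ generate $I$ and $\Phi\colon(\bC^c,0)\to(\bC,0)$ has an isolated critical point. The following determinacy is proved by Mather's method \cite{Ma68}. See \cite{P88} for determinacy with the critical locus held fixed.

\begin{lemma}\label{lem:determinacy}
There exists $l\ge2$ such that $\Phi\circ(g+h)$ is right equivalent to $\Phi\circ g$ for every $h\in\fm^lR^c$.
\end{lemma}

\begin{proof}
Write $\Phi_j$ for the partial derivatives of $\Phi$ and $e_j$ for the standard basis of $R^c$. Let $T(g)\subset R^c$ be generated by the vectors $\partial g/\partial x_i$ and the Koszul relations $\Phi_j(g)e_k-\Phi_k(g)e_j$. These span $\bC^c$ at every point $x\ne0$ near the origin. Indeed, if $g(x)=0$, then $g$ is a submersion at $x$. If $g(x)\ne0$, then the Koszul relations span the kernel of $d\Phi$ at $g(x)$, and $df\ne0$ at $x$. Hence $\fm^bR^c\subset T(g)$ for some $b\ge0$. We take $l=b+2$.

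Set $g_\tau=g+\tau h$, fix $\tau_0\in[0,1]$ and work over $R'=\bC\{x,\tau-\tau_0\}$. The generators of $T(g_\tau)\subset R'^c$ are congruent to those of $T(g)$ modulo $\fm^{b+1}$, so $\fm^bR'^c\subset T(g_\tau)$ by Nakayama's lemma. Thus $h$ is congruent to $\sum_iv_i\,\partial g_\tau/\partial x_i$ modulo the Koszul relations, with $v_i\in\fm^2R'$. Applying $d\Phi$, we find that $\partial/\partial\tau-\sum_iv_i\,\partial/\partial x_i$ kills $\Phi\circ g_\tau$. Its flow preserves the line $x=0$ and trivialises the family near $\tau_0$. We conclude by the connectedness of $[0,1]$.
\end{proof}

By Lemma \ref{lem:squares}, Theorem \ref{thm:extend} is the case $\Phi=\sum_jy_j^2$ of the next proposition.

\begin{proposition}\label{prp:extend}
Let $f=\Phi\circ g$ and $l$ be as above. For almost all small $a\in\bC^c$, the germ
\begin{align*}
\tilde f(x,u):=\Phi(g(x)+u^la)
\end{align*}
on $\bC^n\times\bC$ satisfies $(*)$ with transversal singularity $\Phi$. Its restriction to the hyperplane $u=\lambda(x)$ is right equivalent to $f$ for every linear form $\lambda$.
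\end{proposition}

\begin{proof}
Set $\tilde g(x,u)=g(x)+u^la$. As a map of $(x,u,a)$ it is a submersion where $u\ne0$. By Sard's theorem, for almost all $a$ the map $\tilde g$ is transverse to both $\{0\}$ and $\Phi^{-1}(0)\setminus\{0\}$ on $u\ne0$. The same holds at the points $(x,0)$ with $x\ne0$, since $g$ is a submersion along $U$ and $df\ne0$ outside $\Sigma$. Hence $\tilde g^{-1}(0)$ is an icis of dimension $s+1$, along which $\tilde f$ has transversal singularity $\Phi$ outside the origin. The critical points of $\tilde f$ near the origin lie on $\tilde f^{-1}(0)$, so by transversality they are exactly the points of $\tilde g^{-1}(0)$. The last assertion is Lemma \ref{lem:determinacy} for $h=\lambda^la$.
\end{proof}

\section{A vanishing of local cohomology}\label{sec:local}
In this section and the next, $f$ satisfies $(*)$ with arbitrary $\mu$.

\subsection{The graded module of vanishing cycles}
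The module $G:=\Gr^FM$ is finitely generated over the graded ring $R[\xi]=R[\xi_1,\ldots,\xi_n]$, where $\xi_i$ is the symbol of $\partial_i$. We regard the polynomial ring $\Sym N$ over $S$ as a graded $R[\xi]$-algebra by sending $\xi_i$ to the image of $\partial_i$ in $N$.

\begin{lemma}\label{lem:structure}
$G$ has a finite filtration by graded $R[\xi]$-submodules with the following property. Each graded piece $G'$ admits a homomorphism of graded $R[\xi]$-modules
\begin{align*}
\rho\colon G'\to(\Sym N)^{r}(-q)
\end{align*}
for some $r\ge0$ and $q\in\bZ$, whose kernel and cokernel have finite length in each degree. The sum of the numbers $r$ is $\mu$.
\end{lemma}

\begin{proof}
The filtration $W$ in (V1) induces a filtration of $G$ with graded pieces $\Gr^FM'$, where $M'$ runs over the graded pieces of $W$. Fix one $M'$. Outside the origin, its perverse sheaf is a subquotient of $\bC_U^\mu[s]$, so it is a shifted constant sheaf on $U$. Hence $M'$ is there the direct image of a polarisable variation of Hodge structure on $U$ with trivial monodromy \cite[Lemmes 5.1.9, 5.1.10]{S88}.

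Let $O_j\subset M'$ be the submodule killed by $I^{j+1}$, with $O_j=0$ for $j<0$, and set $\cE=O_0|_U$. Up to a shift of $F$, the filtered bundle $\cE$ is this variation tensored with the trivial bundle $\det N$. By Lemma \ref{lem:hodge}, each $\Gr^F_q\cE$ is a trivial bundle on $U$ after shrinking $\Sigma$. Let $r_q$ be its rank. In local coordinates in which $U$ is given by $y_1=\cdots=y_c=0$, the direct image is described by
\begin{align}\label{eqn:image}
F_pM'=\bigoplus_\alpha\partial_y^\alpha F_{p-|\alpha|}\cE,\qquad O_j=\bigoplus_{|\alpha|\le j}\partial_y^\alpha\cE.
\end{align}

On a full neighbourhood of the origin, let $G^{(q)}_p$ be the image of the coherent sheaf $F_pM'\cap O_{p-q}$ in $\Gr^F_pM'$. Since $\partial_iO_j\subset O_{j+1}$, the $G^{(q)}=\bigoplus_pG_p^{(q)}$ form a decreasing filtration by graded $R[\xi]$-submodules. By (\ref{eqn:image}), outside the origin $G^{(q)}$ is the whole module for $q\ll0$ and is zero for $q\gg0$, and the action of vector fields gives an isomorphism
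\begin{align*}
\Sym^{p-q}N\otimes\Gr^F_q\cE\simeq G_p^{(q)}/G_p^{(q+1)}.
\end{align*}
Here a vector field tangent to $U$ maps $G^{(q)}$ into $G^{(q+1)}$, so this isomorphism respects the action of $\xi$. We trivialise $\Gr^F_q\cE$. Since $\Sigma$ is normal, restriction of sections to $U$ defines a homomorphism $G^{(q)}/G^{(q+1)}\to(\Sym N)^{r_q}(-q)$. In each degree it is a map of coherent sheaves which is an isomorphism outside the origin.

We keep a finite range of $q$, large enough that the two remaining pieces at the ends are supported at the origin. For these we take $r=0$. The sum of all the $r_q$, over all $q$ and $M'$, is the rank $\mu$ of $P|_U$.
\end{proof}

\begin{definition}
A finitely generated $R$-module $E$ is \textit{admissible} if $H^1_\fm(E)$ has finite length and $H^2_\fm(E)=0$. We then set $\chi(E):=\ell(H^0_\fm(E))-\ell(H^1_\fm(E))$.
\end{definition}

Extensions and direct summands of admissible modules are admissible, and $\chi$ is additive on short exact sequences of admissible modules. Suppose that $E\to S^r$ has kernel $K$ and cokernel $C$ of finite length. Since $S$ has depth $s\ge3$, the module $E$ is admissible and
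\begin{align}\label{eqn:chi}
\chi(E)=\ell(K)-\ell(C).
\end{align}
Thus Lemma \ref{lem:structure} and (\ref{eqn:graded}) give the following.

\begin{corollary}\label{cor:admissible}
The modules $G_p$, $F_pM$, $F_pM^\gamma$ and $V^\beta L/V^{\beta'}L$ for $\beta\le\beta'$ are admissible.
\end{corollary}

\subsection{Approximation of the $V$-filtration}
We approximate the $V^\beta L$ by the ideals
\begin{align*}
\fb_l:=\bigoplus_{j\ge0}I^{l-2j}z^j\subset L,
\end{align*}
where $I^i=R$ for $i\le0$.

\begin{lemma}\label{lem:cofinal}
For every $\beta$, there exist $l$ and $\beta'\ge\beta$ such that $V^{\beta'}L\subset\fb_l\subset V^\beta L$.
\end{lemma}

\begin{proof}
The second inclusion holds for large $l$, since $L_\beta$ is killed by powers of $I$ and of $z$. The derivation $\partial/\partial x_i$ maps $\fb_l$ into $\fb_{l-1}$, and we have $z\fb_{l-1}\subset\fb_{l+1}$ and $f_i\in I$. Hence both $z$ and $D_i$ map $\fb_l$ into $\fb_{l+1}$. Starting from $V^{k_0}L\subset L=\fb_0$, Lemma \ref{lem:stable} gives $V^{k_0+l}L\subset\fb_l$ for all $l\ge0$.
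\end{proof}

\begin{proposition}\label{prp:H1}
$H^1_\fm(L_\beta)=0$ for every $\beta$.
\end{proposition}

\begin{proof}
Take $l$ and $\beta'$ as in Lemma \ref{lem:cofinal}. The map $H^1_\fm(L_{\beta'})\to H^1_\fm(L_\beta)$ is surjective, because $H^2_\fm(V^\beta L/V^{\beta'}L)=0$ by Corollary \ref{cor:admissible}. It factors through $H^1_\fm(L/\fb_l)$. As an $R$-module, $L/\fb_l$ is a finite direct sum of modules $R/I^i$. These are Cohen--Macaulay of dimension $s$, since $I$ is generated by a regular sequence. Hence $H^1_\fm(L/\fb_l)=0$.
\end{proof}

\begin{proposition}\label{prp:M}
$H^1_\fm(M)=0$.
\end{proposition}

\begin{proof}
Fix $0\le\gamma<1$ and $p\ge0$, and set $\beta=\gamma+p$. The operator $\partial_tt$ is $R$-linear. By (V3), the submodule $\Gr_V^\beta\tB\simeq M^\gamma$ of $V^0\tB/V^{>\beta}\tB$ is one of its finitely many generalised eigenspaces. Let $\pi$ be the $R$-linear projection onto it. By (\ref{eqn:graded}), the inclusion of $F_pM^\gamma$ in $M^\gamma$ factors as
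\begin{align*}
F_pM^\gamma\simeq\Gr_V^\beta L\hookrightarrow L/V^{>\beta}L\hookrightarrow V^0\tB/V^{>\beta}\tB\xrightarrow{\ \pi\ }M^\gamma.
\end{align*}
It therefore induces zero on $H^1_\fm$ by Proposition \ref{prp:H1}. Local cohomology commutes with the direct limit over $p$, so $H^1_\fm(M^\gamma)=0$.
\end{proof}

\begin{proof}[Proof of the vanishing in Theorem \textup{\ref{thm:main}}]
Let $i$ be the inclusion of the origin. For a regular holonomic module, the de Rham functor takes algebraic local cohomology at the origin to $i_*i^!$ \cite{Ka84}. Hence Proposition \ref{prp:M} gives $H^1(i^!P_\bC)=0$. By the self-duality of $P_\bC$,
\begin{align*}
\tH^{n-2}(X_f;\bC)=H^{-1}(i^*P_\bC)=0.
\end{align*}
Lemma \ref{lem:LM} now gives $\tH^{n-2}(X_f;\bZ)=0$, and with it every assertion of Theorem \ref{thm:main} except the formula for $b_{n-1}(X_f)$.
\end{proof}

\section{The top Betti number}\label{sec:betti}
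We set $b=b_{n-1}(X_f)$ and compute the growth of $\chi(F_pM)$ in two ways.

\subsection{The characteristic cycle}
Let $\Sigma'$ be a generic hyperplane section of $\Sigma$ through the origin. Let $m_0$ be the multiplicity of the cotangent fibre $T_0^*\bC^n$ in the characteristic cycle of $M$, that is, the length of $G$ at the prime ideal $\fm R[\xi]$.

\begin{lemma}\label{lem:cycle}
$m_0=b+\mu\cdot\mu(\Sigma')$.
\end{lemma}

\begin{proof}
The characteristic cycle of $M$ is that of $P_\bC$. By Lemma \ref{lem:LM} and Section \ref{sec:local}, the cone of $\bC_\Sigma^\mu[s]\to P_\bC$ is the skyscraper sheaf $\bC^b$ at the origin. The multiplicity of $T_0^*\bC^n$ in the characteristic cycle of $\bC_\Sigma[s]$ is the reduced Euler characteristic of the complex link of $\Sigma$ multiplied by $(-1)^{s-1}$. This complex link is the Milnor fibre of the icis $\Sigma'$, a bouquet of $\mu(\Sigma')$ spheres of dimension $s-1$ \cite{H71}.
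\end{proof}

Let $A$ be the image of $R[\xi]$ in $\Sym N$. Its part $A_1$ of degree one is the Jacobian module of $\Sigma$, which has finite colength in $N\simeq S^c$. By Buchsbaum and Rim \cite{BR64}, and since $s+c=n$,
\begin{align}\label{eqn:BR}
\ell(\Sym^pN/A_p)=e\,\frac{p^{n-1}}{(n-1)!}+O(p^{n-2})
\end{align}
for an integer $e$. The Buchsbaum--Rim multiplicity of the Jacobian module of an icis is
\begin{align}\label{eqn:LG}
e=\mu(\Sigma)+\mu(\Sigma').
\end{align}
This is Gaffney's form \cite{Ga96} of the formula of L\^e \cite{L74} and Greuel \cite{Gr75}. Both sides are zero if $\Sigma$ is non-singular.

\begin{proposition}\label{prp:growth}
$\displaystyle\chi(F_pM)=\bigl(b-\mu\cdot\mu(\Sigma)\bigr)\frac{p^n}{n!}+O(p^{n-1})$.
\end{proposition}

\begin{proof}
The ring $A$ is a domain of dimension at most $s+c=n$, so $\dim A/\fm A\le n-1$. This has two consequences. First, every $A$-module vanishes after localisation at $\fm R[\xi]$. Secondly, if a finitely generated graded $A$-module has finite length in each degree, then it is killed by a power of $\fm$, and its length in degree $p$ is $O(p^{n-2})$.

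Take $\rho\colon G'\to(\Sym N)^r(-q)$ as in Lemma \ref{lem:structure}, with kernel $K$ and image $E$. Let $m'$ be the length of $G'$ at $\fm R[\xi]$. By the first consequence, $m'$ is also the length of $K$ there. Since $K$ is finitely generated and killed by a power of $\fm$,
\begin{align*}
\ell(K_p)=m'\frac{p^{n-1}}{(n-1)!}+O(p^{n-2}).
\end{align*}
Both $E$ and $E'=A^r(-q)$ are finitely generated graded $A$-submodules of $(\Sym N)^r(-q)$ of finite colength in each degree. We apply the second consequence to $(E+E')/E$ and $(E+E')/E'$. It shows that the colengths of $E_p$ and $E'_p$ differ by $O(p^{n-2})$. By (\ref{eqn:chi}) and (\ref{eqn:BR}),
\begin{align*}
\chi(G'_p)=(m'-re)\frac{p^{n-1}}{(n-1)!}+O(p^{n-2}).
\end{align*}
The sum of $m'-re$ over all $G'$ is $m_0-\mu e$, which equals $b-\mu\cdot\mu(\Sigma)$ by Lemma \ref{lem:cycle} and (\ref{eqn:LG}). It remains to use $\chi(F_pM)=\sum_{j=0}^p\chi(G_j)$.
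\end{proof}

\subsection{Powers of the Jacobian ideal}
We write $h^0(E)=\ell(H^0_\fm(E))$.

\begin{lemma}\label{lem:ak}
$h^0(R/\fa_k)=\chi(F_{k-1}M)$ for every integer $k\ge1$.
\end{lemma}

\begin{proof}
By (V3) we have $zL\cap V^kL=zV^{k-1}L$, so the sequence
\begin{align*}
0\to L_{k-1}\xrightarrow{\ z\ }L_k\to R/\fa_k\to0
\end{align*}
is exact. By Proposition \ref{prp:H1},
\begin{align*}
h^0(R/\fa_k)=h^0(L_k)-h^0(L_{k-1})=\chi(L_k)-\chi(L_{k-1})=\chi(V^{k-1}L/V^kL).
\end{align*}
The last term is $\sum_\gamma\chi(F_{k-1}M^\gamma)$ by (\ref{eqn:graded}).
\end{proof}

\begin{proof}[Proof of the formula in Theorem \textup{\ref{thm:main}}]
Set $\fa=\fa_{k_0}$. By Lemma \ref{lem:stable}, we have $\fa_{k+k_0}=J^k\fa$ and $J^{k+k_0}\subset J^k\fa\subset J^k$. The left exactness of $H^0_\fm$ gives
\begin{align*}
h^0(R/J^k\fa)&\le h^0(R/J^k)+h^0(J^k/J^k\fa),\\
h^0(R/J^{k+k_0})&\le h^0(R/J^k\fa)+h^0(J^k\fa/J^{k+k_0}).
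\end{align*}
The graded modules $\bigoplus_kJ^k/J^k\fa$ and $\bigoplus_kJ^k\fa/J^{k+k_0}$ are finitely generated over the Rees algebra of $J$ and killed by $J^{k_0}$, so they have dimension at most $n$. Their submodules $H^0_\fm$ are finitely generated and killed by a power of $\fm$. Hence the last term in each inequality is $O(k^{n-1})$. Together with Lemma \ref{lem:ak} and Proposition \ref{prp:growth}, this yields
\begin{align*}
h^0(R/J^k)=\bigl(b-\mu\cdot\mu(\Sigma)\bigr)\frac{k^n}{n!}+O(k^{n-1}).
\end{align*}
Therefore $\varepsilon(J)=b-\mu\cdot\mu(\Sigma)$.
\end{proof}

\begin{remark}
Let $f=h^d$ with $d\ge2$, where $h$ has an isolated critical point with Milnor number $\mu(h)$ and $n\ge4$. Then $\mu=d-1$ and $J=h^{d-1}J_h$ for the Jacobian ideal $J_h$ of $h$. Thus $H^0_\fm(R/J^k)\simeq R/J_h^k$ and $\varepsilon(J)=\mu(h)$. The formula gives $b=d\mu(h)$, in agreement with the fact that $X_f$ consists of $d$ copies of $X_h$.
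\end{remark}

\section{The non-isolated case}\label{sec:nonisolated}
We deduce Corollary \ref{cor:KM} from Theorem \ref{thm:main} by slicing.

\begin{proof}[Proof of Corollary \textup{\ref{cor:KM}}]
We work in a small ball. The space $\Sigma$ is normal, so $\Sigma\setminus Z$ is connected. By the theorem of Grauert and Remmert, a finite covering of $\Sigma\setminus Z$ extends to a finite cover of the germ $\Sigma$. This gives a finite cover of $\Spec S$ which is \'etale outside a closed subset of codimension at least $3$. It is trivial by the purity theorem for complete intersections \cite[Expos\'e X, Th\'eor\`eme 3.4]{SGA2}. The fundamental group of $\Sigma\setminus Z$ is finitely generated, and finitely generated linear groups are residually finite. Hence $P_\bC$ is the constant sheaf $\bC^\mu[s]$ on $\Sigma\setminus Z$.

The cohomology of $P_\bC$ with supports in $Z$ vanishes in degrees less than $-w$. Since $-s+1<-w$, the constant sections extend and define a morphism $\sigma\colon\bC_\Sigma^\mu[s]\to P_\bC$ which is an isomorphism outside $Z$. Its source is perverse because $\Sigma$ is a complete intersection. Let $K$ and $C$ be its perverse kernel and cokernel, both supported in $Z$.

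Take a general point $x$ of a component of $Z$ of dimension $w$, and a general slice $T$ of dimension $n-w$ through $x$. Vanishing cycles commute with restriction to such a slice, so $f|_T$ satisfies $(*)$ at $x$ with critical locus $\Sigma\cap T$ of dimension $s-w\ge3$. Theorem \ref{thm:main} gives $H^{-w-1}(P_\bC)_x=0$. Near $x$, both $K$ and $C$ are local systems on $Z$ placed in degree $-w$. Hence
\begin{align*}
H^{-w}(K)_x\simeq H^{-w-1}(\operatorname{Cone}\sigma)_x\simeq H^{-w-1}(P_\bC)_x=0.
\end{align*}
Thus the support of $K$ has dimension at most $w-1$. The stalks of $K[1]$ and of $C$, and hence those of $\operatorname{Cone}\sigma$, lie in degrees at least $-w$. It follows that $\sigma$ induces an isomorphism on $H^j$ at the origin for $j<-w$, which is the assertion.
\end{proof}

\appendix
\section{Hodge bundles on a punctured germ}
We record the consequence of Griffiths' theory used in Lemma \ref{lem:structure}.

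\begin{lemma}\label{lem:hodge}
Let $0\in\Sigma$ be a germ of a normal complex space such that $U=\Sigma\setminus\{0\}$ is non-singular. Then the graded Hodge bundles of a polarisable variation of $\bQ$-Hodge structure on $U$ with trivial monodromy are trivial after shrinking $\Sigma$.
\end{lemma}

\begin{proof}
The variation is given by a horizontal holomorphic map from $U$ to a period domain $D$. Take a projective resolution $\Sigma^+\to\Sigma$ which is an isomorphism over $U$ and whose fibre $E$ over the origin is a simple normal crossing divisor. The local monodromies are trivial, so the period map extends holomorphically to $\Sigma^+\to D$ by \cite[Theorem 9.5]{G70}, see also \cite[(4.11)]{Sc73}. The extension is horizontal by continuity.

Each component of $E$ is a projective manifold, on which a polarised variation with trivial monodromy is constant by the theorem of the fixed part \cite[Theorem 7.1]{G70}. Since $\Sigma$ is normal, $E$ is connected and the period map descends to a holomorphic map $\Sigma\to D$. The Hodge bundles are pulled back from $D$, so they are trivial near the origin.
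\end{proof}

\begin{thebibliography}{99}
\bibitem{BR64}
D. A. Buchsbaum and D. S. Rim, A generalized Koszul complex. II. Depth and multiplicity, Trans. Amer. Math. Soc. \textbf{111} (1964).
\bibitem{D04}
A. Dimca, \textit{Sheaves in topology}, Universitext, Springer (2004).
\bibitem{FM13}
J. Fern\'andez de Bobadilla and M. \'A. Marco-Buzun\'ariz, Topology of hypersurface singularities with $3$-dimensional critical set, arXiv:1002.3774.
\bibitem{Ga96}
T. Gaffney, Multiplicities and equisingularity of ICIS germs, Invent. Math. \textbf{123} (1996).
\bibitem{Gr75}
G.-M. Greuel, Der Gau{\ss}-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten, Math. Ann. \textbf{214} (1975).
\bibitem{G70}
P. A. Griffiths, Periods of integrals on algebraic manifolds, III, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{38} (1970).
\bibitem{SGA2}
A. Grothendieck, \textit{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)}, North-Holland (1968).
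\bibitem{H71}
H. Hamm, Lokale topologische Eigenschaften komplexer R\"aume, Math. Ann. \textbf{191} (1971).
\bibitem{Ka84}
M. Kashiwara, The Riemann--Hilbert problem for holonomic systems, Publ. Res. Inst. Math. Sci. \textbf{20} (1984).
\bibitem{KM75}
M. Kato and Y. Matsumoto, On the connectivity of the Milnor fiber of a holomorphic function at a critical point, \textit{Manifolds---Tokyo 1973}, Univ. Tokyo Press (1975).
\bibitem{K15}
M. Kawakita, A connectedness theorem over the spectrum of a formal power series ring, Internat. J. Math. \textbf{26} (2015).
\bibitem{L74}
L\^e D. T., Calculation of Milnor number of isolated singularity of complete intersection, Funct. Anal. Appl. \textbf{8} (1974).
\bibitem{LM11}
L\^e D. T. and D. B. Massey, A remark on vanishing cycles with two strata, arXiv:1108.3945.
\bibitem{Ma68}
J. N. Mather, Stability of $C^\infty$ mappings, III. Finitely determined map-germs, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{35} (1968).
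\bibitem{MPT20}
L. Maxim, L. P\u{a}unescu and M. Tib\u{a}r, The vanishing cohomology of non-isolated hypersurface singularities, arXiv:2007.07064.
\bibitem{Mi68}
J. Milnor, \textit{Singular points of complex hypersurfaces}, Ann. of Math. Stud. \textbf{61}, Princeton Univ. Press (1968).
\bibitem{N99}
A. N\'emethi, Hypersurface singularities with $2$-dimensional critical locus, J. London Math. Soc. (2) \textbf{59} (1999).
\bibitem{P88}
R. Pellikaan, Finite determinacy of functions with non-isolated singularities, Proc. London Math. Soc. (3) \textbf{57} (1988).
\bibitem{S88}
M. Saito, Modules de Hodge polarisables, Publ. Res. Inst. Math. Sci. \textbf{24} (1988).
\bibitem{S94}
M. Saito, On microlocal $b$-function, Bull. Soc. Math. France \textbf{122} (1994).
\bibitem{Sc73}
W. Schmid, Variation of Hodge structure: the singularities of the period mapping, Invent. Math. \textbf{22} (1973).
\bibitem{SY23}
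C. Schnell and R. Yang, Higher multiplier ideals, arXiv:2309.16763.
\bibitem{Sh10}
M. Shubladze, Singularities with critical locus an complete intersection and transversal type $A_1$, Max Planck Institute for Mathematics preprint 2010-16.
\bibitem{Si87}
D. Siersma, Singularities with critical locus a $1$-dimensional complete intersection and transversal type $A_1$, Topology Appl. \textbf{27} (1987).
\bibitem{UV11}
B. Ulrich and J. Validashti, Numerical criteria for integral dependence, Math. Proc. Cambridge Philos. Soc. \textbf{151} (2011).
\bibitem{Z94}
A. Zaharia, Topological properties of certain singularities with critical locus a $2$-dimensional complete intersection, Topology Appl. \textbf{60} (1994).
\end{thebibliography}

\end{document}
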